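\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,xcolor,ytableau}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\Pmix}{P_{\mathrm{mix}}}
\newcommand{\Yh}{\hat{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\ytableausetup{boxsize=1.7em,centertableaux}

\begin{document}

\title[A short proof of the constructed tableau rule]{A short proof of the shifted Littlewood--Richardson rule by constructed tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
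\subjclass[2020]{05E05, 05E10, 14N15}
\keywords{Schur $P$-function, mixed insertion, shifted plactic monoid, isotropic Grassmannian}

\begin{abstract}
Estupi\~n\'an-Salamanca and Pechenik (2025) described the structure coefficients of $P$-Schur functions as numbers of \emph{constructed tableaux}, by a long analysis of mixed insertion. We give a short proof. Constructed tableaux are characterized by two local inequalities, these inequalities survive the insertion of one letter, and a counting argument does the rest. We also show that the printed definition of a constructed tableau gives a wrong coefficient if it is taken literally. We prove the rule for a repaired definition, which is equivalent to the test that those authors use to compute.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cohomology of the \emph{orthogonal Grassmannian} $\OG(n,2n+1)$ has a basis of Schubert classes indexed by strict partitions. By work of P.~Pragacz \cite{Pra}, its structure coefficients are the integers $b_{\lambda,\mu}^\nu$ in the expansion
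\[
P_\lambda\cdot P_\mu=\sum_\nu b_{\lambda,\mu}^\nu\,P_\nu
\]
of a product of $P$-Schur functions. J.~Stembridge \cite{Ste} found the first combinatorial rule for these numbers. Later rules and proofs include \cite{Shi,Cho,CK,GLP}.

For ordinary Grassmannians, the plactic method of A.~Lascoux and M.-P.~Sch\"utzenberger \cite{LS} produces such a rule in two steps. One shows that a structure coefficient counts factorizations of an arbitrary fixed tableau in a monoid, and one then chooses a tableau whose factors are easy to recognize. In the shifted setting, the first step is due to L.~Serrano \cite{Ser}, building on M.~Haiman's \emph{mixed insertion} \cite{Hai}. S.~Estupi\~n\'an-Salamanca and O.~Pechenik \cite{EP} took the second step. They chose the \emph{barely Yamanouchi tableau} $\Yh_\nu$, described its left factors, and arrived at the following rule \cite[Theorem~1.1]{EP}.

\begin{theorem}\label{thm:main}
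For all strict partitions $\lambda,\mu,\nu$, the number of tableaux of shape $\lambda$ constructed from $\mu<\nu$ is $b_{\lambda,\mu}^\nu$.
\end{theorem}

The description of the left factors occupies Sections~4--9 of \cite{EP}, and we know of no other proof. We replace those sections by Sections~\ref{sec:char}--\ref{sec:left} below. We use no result of \cite{EP}. Our inputs are the mixed insertion bijection and Serrano's factorization formula, which are also the starting point of those six sections.

One caveat is needed. \emph{With the definitions of \cite[\S1.1]{EP} read word for word, Theorem~\ref{thm:main} is false}; see Example~\ref{ex:literal}. We therefore state the definitions in a repaired form. Remark~\ref{rem:reading} lists the changes and explains why the result is the family of tableaux that \cite{EP} intends.

The choice of $\Yh_\nu$ comes from \cite{EP}, as do the local conditions \eqref{A1} and \eqref{A2} and the idea of following labelled entries while a tableau is completed to $\Yh_\nu$. Our proof is shorter for two reasons. First, we order the rows and columns of a tableau in a single chain, so that one bumping lemma handles primed and unprimed entries together. Second, we only need to show that \emph{one} insertion preserves the local conditions. A count of words then identifies the shifted plactic class of $\Yh_\nu$ and all of its factors. Shifted plactic relations, hook subwords, shrinking decompositions and interlacing words play no role.

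Some ingredients have older relatives. The local conditions resemble those in the rule of Remmel and Whitney \cite{RW} and in Zelevinsky's pictures \cite{Zel}. Letting a letter act on a shape through a box on the corresponding diagonal follows Fomin and Greene \cite{FG}; see \cite{SerT} for the shifted setting. Our chain of rows and columns is the reverse of the reading order of Hawkes, Paramonov and Schilling \cite{HPS}.

\subsection{Constructed tableaux}\label{sec:def}

Shifted tableaux are recalled in Section~\ref{sec:background}. The letters $x$ and $x'$ both have \newword{value} $x$. Rows and columns are called \newword{lines}. We write $R_r$ for row $r$ and $C_c$ for column $c$, and we order the lines by
\[
R_1<R_2<R_3<\cdots<C_1<C_2<C_3<\cdots.
\]
The \newword{line of an entry} $e$, written $L(e)$, is its row if $e$ is unprimed and its column if $e$ is primed. An unprimed entry $r$ in row $r$ is \newword{frozen}.

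\begin{definition}\label{def:strip}
A \newword{Serrano--Pieri strip} in a tableau is a sequence of entries whose values and lines both strictly increase. Thus it consists of unprimed entries, at most one per row and increasing from top to bottom, followed by larger primed entries, at most one per column and increasing from left to right.
\end{definition}

We pad partitions with zeros. The notation $\mu<\nu$ means $\mu_j\le\nu_j$ for all $j$, so the integer intervals $(\mu_j,\nu_j]$ may be empty. If $\mu<\nu$ fails, no tableau is constructed from this pair.

\begin{definition}\label{def:constructible}
A tableau is \newword{constructible} from $\mu<\nu$ if its entries can be partitioned into Serrano--Pieri strips $\gamma_1,\dots,\gamma_{\ell(\nu)}$ such that
\begin{itemize}
\item the values in $\gamma_j$ are the integers of $(\mu_j,\nu_j]$; and
\item if $i<j$, and an entry of $\gamma_i$ has the same line as an entry of $\gamma_j$, then the entry of $\gamma_j$ comes first in that line.
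\end{itemize}
\end{definition}

\begin{definition}\label{def:constructed}
An \newword{extension} of $\gamma_j$ is a Serrano--Pieri strip that shares an entry with $\gamma_j$ and whose values form an interval properly containing $(\mu_j,\nu_j]$. We require that two consecutive entries of an extension, if both are frozen, lie in the same $\gamma_i$. A tableau is \newword{constructed} from $\mu<\nu$ if it has a partition as in Definition~\ref{def:constructible} in which no $\gamma_j$ has an extension.
\end{definition}

\begin{example}
Let $\mu=(2)$ and $\nu=(4,2)$. Writing a subscript $j$ on the entries of $\gamma_j$, the constructed tableaux are
\[
\ytableaushort{{1_2}{2'_2}{3_1},\none{4_1}}\qquad
\ytableaushort{{1_2}{2'_2}{4'_1},\none{3_1}}\qquad
\ytableaushort{{1_2}{2'_2}{3_1}{4'_1}}\;.
\]
Hence $b_{(3,1),\mu}^\nu=2$ and $b_{(4),\mu}^\nu=1$. The one-row tableau $1\,2'\,3'\,4'$ is constructible, but the whole row is an extension of $\gamma_2$.
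\end{example}

\begin{remark}\label{rem:reading}
These definitions differ from the printed ones in three ways, each of which reflects the practice of \cite{EP}.
\begin{enumerate}
\item The two halves of a strip need not be skew shapes. Already in \cite[Example~1.10]{EP} they are not.
\item An extension must meet $\gamma_j$, but need not contain it. The extensions in the proofs of \cite[Lemmas~7.1 and~8.4]{EP} discard the end of $\gamma_j$.
\item Steps between frozen entries are treated separately, as they are in \cite[Lemma~8.12(2)]{EP}.
\end{enumerate}
Proposition~\ref{prop:local} shows that our definition amounts to the four-case test of \cite[Lemma~8.12]{EP}, on which the algorithms of that paper are based. Moreover, the full form of the main theorem there \cite[Theorem~9.17]{EP} asserts that the constructed tableaux are the solutions $U$ of $U\cdot\Yh_\mu=\Yh_\nu$. We prove this for our definition in Theorem~\ref{thm:full}. So every reading that makes that assertion true selects exactly the tableaux of Definition~\ref{def:constructed}.
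\end{remark}

\subsection{Organization}
Section~\ref{sec:background} recalls mixed insertion and the results that we quote. Section~\ref{sec:char} characterizes constructed tableaux by two local conditions, and Section~\ref{sec:insert} shows that insertion preserves them. Section~\ref{sec:left} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks}, which is not needed for the proof, compares our definition with the printed one.

\section{Background}\label{sec:background}

\subsection{Shifted shapes and tableaux}
We identify a strict partition $\lambda$, of length $\ell(\lambda)$, with its \newword{shifted diagram}. This is the set of boxes $(r,c)$, in matrix coordinates, with $r\le c<r+\lambda_r$. The boxes $(r,r)$ form the \newword{diagonal}.

A \newword{(shifted) tableau} is a filling of such a diagram by letters $1'<1<2'<2<\cdots$ that weakly increases along rows and columns, repeats no primed letter in a row, repeats no unprimed letter in a column, and has no primed letter on the diagonal. The diagonal entries strictly increase, so all entries of row $r$ are at least $r$. In particular, the frozen entries of a row come first in it, and every entry of value $1$ is frozen.

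For a letter $a$, we write $a^+$ and $a^{++}$ for the next two letters. So $a^{++}$ is primed exactly when $a$ is, and its value is one larger.

\subsection{Mixed insertion}
To \newword{insert} a letter $a$ into a line, put it in the first box of the line that holds a letter greater than $a$, \newword{displacing} the entry there. If there is no such box, put $a$ in a new box at the end of the line and stop.

For a tableau $T$ and an unprimed letter $y$, the tableau $T\leftarrow y$ is obtained as follows. Insert $y$ into $R_1$. An entry displaced from an off-diagonal box is inserted into the line that follows its own line. An entry $x$ displaced from a diagonal box $(r,r)$ becomes $x'$ and is inserted into $C_{r+1}$; we say that it \newword{jumps}. We use two standard properties of this process.
\begin{enumerate}
\item[(I1)] The successively inserted letters strictly increase. Hence no box changes twice, and no entry moves twice.
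\item[(I2)] An entry displaced from $(r,c)$ lands in a column $\le c$ if it is inserted into a row, and in a row $\le r$ if it is inserted into a column.
\end{enumerate}
These follow together by induction along the insertion. When an entry leaves $(r,c)$, the box $(r+1,c)$ or $(r,c+1)$, as the case may be, is absent or still holds a letter greater than the one to be inserted. This gives (I2). In particular no primed letter reaches the diagonal, so a jumping entry $x$ was displaced by a letter at most $x-1<x'$. This gives (I1).

The letter in a box can only decrease during insertion. Consequently, frozen entries never move.

For a word $w$ in unprimed letters, $T\leftarrow w$ is the result of inserting the letters of $w$ from left to right, and $\Pmix(w)=(\emptyset\leftarrow w)$. Let $g^\nu$ be the number of standard shifted tableaux of shape $\nu$.

\begin{theorem}[{Haiman \cite{Hai}; see also \cite[\S1]{Ser}}]\label{thm:haiman}
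Mixed insertion, together with its recording tableau, is a bijection from words to pairs consisting of a tableau and a standard shifted tableau of the same shape. In particular, each tableau of shape $\nu$ equals $\Pmix(w)$ for exactly $g^\nu$ words $w$.
\end{theorem}

\begin{theorem}[{Serrano \cite[Theorem~1.4 and Corollary~1.15]{Ser}}]\label{thm:serrano}
The rule $\Pmix(u)\cdot\Pmix(v)=\Pmix(uv)$ is a well-defined product on tableaux. For any fixed tableau $Y$ of shape $\nu$, the coefficient $b_{\lambda,\mu}^\nu$ is the number of pairs $(U,V)$ of tableaux of shapes $\lambda$ and $\mu$ with $U\cdot V=Y$.
\end{theorem}

\section{Characterization of constructed tableaux}\label{sec:char}

For $\mu_j<x\le\nu_j$, let $x_j$ denote the box $(j,x+j-1)$ of $\nu/\mu$. Then $(x+1)_j$ is immediately right of $x_j$ and immediately above $x_{j+1}$. A box lying weakly southeast of one box of $\nu/\mu$ and weakly northwest of another is itself in $\nu/\mu$. This guarantees the existence of the boxes that we introduce below.

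\begin{definition}
A \newword{labelling} of a tableau by $\nu/\mu$ is a bijection between the boxes of $\nu/\mu$ and the entries of the tableau under which $x_j$ corresponds to an entry of value $x$. We call that entry $x_j$ too. The labelling is \newword{admissible} if, whenever the labels exist,
\begin{gather}
L(x_j)<L((x+1)_j), \tag{A1}\label{A1}\\
L((x+1)_j)\le L(x_{j+1})\quad\text{or both of these entries are frozen.} \tag{A2}\label{A2}
\end{gather}
\end{definition}

So, apart from the frozen exception, lines increase strictly along the rows of $\nu/\mu$ and weakly down its columns.

\begin{lemma}\label{lem:equal}
Suppose that \eqref{A1} and \eqref{A2} hold for all pairs of entries of values $x-1$ and $x$. If $i<j$, then $L(x_i)\le L(x_j)$, with equality only if both entries are frozen.
\end{lemma}
\begin{proof}
We may assume that $j=i+1$. We may also assume that $x>1$, since entries of value $1$ are frozen. By \eqref{A1}, $L((x-1)_j)<L(x_j)$. By \eqref{A2}, either $L(x_i)\le L((x-1)_j)$ and we are done, or $x_i$ and $(x-1)_j$ are frozen. In the second case $L(x_i)=R_x\le L(x_j)$, and equality means that $x_j$ is frozen.
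\end{proof}

\begin{proposition}\label{prop:local}
A tableau is constructed from $\mu<\nu$ if and only if it has an admissible labelling by $\nu/\mu$.
\end{proposition}
\begin{proof}
Given a constructed tableau, label the entry of value $x$ in $\gamma_j$ by $x_j$. Then \eqref{A1} says that $\gamma_j$ is a Serrano--Pieri strip. If \eqref{A2} failed for $(x+1)_j$ and $x_{j+1}$, then
\[
(\mu_{j+1}+1)_{j+1},\ \dots,\ x_{j+1},\ (x+1)_j,\ \dots,\ (\nu_j)_j
\]
would be an extension of $\gamma_{j+1}$, because $\nu_j>\nu_{j+1}$.

Conversely, take an admissible labelling. Permute the labels of the frozen entries of each row so that their subscripts decrease from left to right. This preserves admissibility. Let $\gamma_j$ consist of the entries with subscript $j$. It is a Serrano--Pieri strip by \eqref{A1}.

Suppose that $x_i$ and $y_j$ have the same line, with $i<j$. If $y<x$, then $y_j$ comes first. Otherwise $L(x_i)\le L(x_j)\le L(y_j)$ by Lemma~\ref{lem:equal} and \eqref{A1}. Equality forces $x=y$ and both entries to be frozen, and again $y_j$ comes first. So the tableau is constructible.

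Now let $x_i$ and $(x+1)_k$ be consecutive entries of an extension of $\gamma_j$. We claim that $k\ge i$. If $k<i$, then Lemma~\ref{lem:equal} gives
\[
L(x_i)<L((x+1)_k)\le L((x+1)_{i-1}).
\]
By \eqref{A2}, the two outer entries are frozen. Their lines are then $R_x$ and $R_{x+1}$, so $(x+1)_k$ is frozen as well, contrary to Definition~\ref{def:constructed}. Thus subscripts weakly increase along the extension. Since it meets $\gamma_j$, its first entry has subscript at most $j$, and so value greater than $\mu_j$. Likewise its last entry has value at most $\nu_j$. Its values therefore lie in $(\mu_j,\nu_j]$, a contradiction.
\end{proof}

\section{Insertions into constructed tableaux}\label{sec:insert}

The following bumping lemma holds for every tableau.

\begin{lemma}\label{lem:bump}
Let $T'=(T\leftarrow y)$. Let $\Lambda$ be a row and $a$ an unprimed letter, or let $\Lambda$ be a column and $a$ a primed letter.
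\begin{enumerate}
\item If $a$ is inserted into $\Lambda$, and $\Lambda$ contains $a^{++}$ in $T$, then an entry $a^{++}$ is displaced from $\Lambda$.
\item If $a^+$ is placed in a box $B$ of $\Lambda$, and $\Lambda$ contains $a$ in $T'$, then $a$ is inserted into $\Lambda$. It lands in the box just before $B$, and the entry that it displaces is the one placed in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the lines perpendicular to $\Lambda$ \emph{transverse}. In a tableau, $a^+$ cannot repeat in $\Lambda$, while $a$ and $a^{++}$ cannot repeat in a transverse line.

(1): By (I1), no entry $a^{++}$ has moved when $a$ is inserted. So $a$ displaces $a^{++}$ or $a^+$. In the second case the next box $B$ of $\Lambda$ holds $a^{++}$, and $a^+$ is inserted into the transverse line through $B$. The boxes before $B$ in that line hold letters at most $a^+$. Hence $a^+$ displaces the entry of $B$.

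(2): Let $A$ be the box just before $B$ in $\Lambda$, so that $T'(A)=a$. The letter $a^+$ was inserted into the transverse line through $B$, so it came from a box $A^*$ of the transverse line through $A$. By (I2), $A^*$ is $A$ or comes after $A$ in that line. By (I1), $T'(A^*)\le a$. Since $a$ cannot repeat there, $A^*=A$.
\end{proof}

\begin{proposition}\label{prop:insert}
Let $T$ be constructed from $\mu<\nu$, and let $\mu^-$ be a strict partition obtained from $\mu$ by removing one box $y_k$. Then $T'=(T\leftarrow y)$ is constructed from $\mu^-<\nu$.
\end{proposition}
\begin{proof}
Fix an admissible labelling of $T$. Label the new entry $y_k$, and let labels travel with their entries. Write $L$ and $L'$ for lines before and after the insertion, and let $L(y_k)=R_0$ be a formal line preceding $R_1$. No box of $\nu/\mu^-$ is immediately left of or above $y_k$, so $L$ satisfies \eqref{A1} and \eqref{A2} on all of $\nu/\mu^-$. Each entry stays where it is, moves to the next line, or jumps from some $R_r$ to $C_{r+1}$. In particular $L\le L'$. By Proposition~\ref{prop:local}, it suffices to check \eqref{A1} and \eqref{A2} for $L'$.

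\medskip\noindent
\emph{Condition \eqref{A1}.} Suppose that it fails for $p=x_j$ and $q=(x+1)_j$. Then
\[
L(p)<L(q)\le L'(q)\le L'(p).
\]

\noindent{\sf Case 1 ($L(q)=L'(p)$):}
Here $q$ does not move, and $p$ is inserted into the line of $q$. This line receives an entry of value $x$, so it is not $R_{x+1}$, and $q$ is not frozen. By Lemma~\ref{lem:equal}, $q$ is the only entry of $T$ with its value and line. Lemma~\ref{lem:bump}(1) now shows that $q$ moves, a contradiction.

\smallskip\noindent{\sf Case 2 ($L(q)<L'(p)$):}
Here $p$ jumps from some box $(r,r)$, and $R_r<L(q)\le C_r$. The first $r$ columns of $T$ hold letters at most $x$, so $q$ is unprimed and lies below row $r$. Hence $T(r,r+1)$ is $x$ or $(x+1)'$. It is not $x$, by Lemma~\ref{lem:equal}, since $p$ is not frozen. So it is a primed entry $(x+1)_i$, and $i>j$ by the same lemma. That lemma and \eqref{A1} then give
\[
R_r=L(p)<L(x_i)<L((x+1)_i)=C_{r+1}.
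\]
No $x$ lies below row $r$, so $x_i$ is a letter $x'$ in the first $r$ columns of $T$. But $T'(r,r)\le x-1$, so this entry is displaced too. Thus $x_i$ and $p$ are both inserted as the letter $x'$, contradicting (I1).

\medskip\noindent
\emph{Condition \eqref{A2}.} Suppose that it fails for $p=(x+1)_j$ and $q=x_{j+1}$, with $x$ minimal. Then Lemma~\ref{lem:equal} applies to the entries of value $x$ in $T'$. The entries $p$ and $q$ are not both frozen in $T'$, hence not both frozen in $T$, and so
\[
L(p)\le L(q)\le L'(q)<L'(p).
\]
Thus $p$ moves, and not into $R_1$, so it is displaced from a box $B$ of $T$. Let $\Lambda=L'(q)$, and let $a$ be the letter of $q$ in $T'$.

\smallskip\noindent{\sf Case 1 ($p$ does not jump):}
Here $L(p)=L(q)=\Lambda$. So $q$ does not move, it precedes $B$ in $\Lambda$, and $T(B)=a^{++}$. Hence the letter placed in $B$ is $a$ or $a^+$. In either case an entry $a$ is inserted into $\Lambda$, by Lemma~\ref{lem:bump}(2). This entry is not $q$, so $q$ is frozen by Lemma~\ref{lem:equal}. Then $p$ moves from $R_x$ to $R_{x+1}$ and is frozen in $T'$ as well, a contradiction.

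\smallskip\noindent{\sf Case 2 ($p$ jumps from $B=(r,r)$):}
Here $R_r\le L(q)\le\Lambda\le C_r$. The rows of $T$ from row $r$ on hold letters at least $x+1$, so $q$ is already primed in $T$, and $a=x'$. Since $q$ lies in the first $r$ columns of $T'$, we have $T'(B)=x=a^+$. The first $r-1$ columns of $T'$ then hold letters at most $x-1$, so $\Lambda=C_r$. By Lemma~\ref{lem:bump}(2), an entry $x'$ is inserted into $C_r$ and lands in $(r-1,r)$. By (I2) it came from the diagonal box $(r-1,r-1)$, so it was unprimed in $T$ and is not $q$. Thus $C_r$ contains two entries $x'$ in $T'$, contradicting Lemma~\ref{lem:equal}.
\end{proof}

\section{Constructed tableaux are left factors of barely Yamanouchi tableaux}\label{sec:left}

\subsection{Straight shapes}

\begin{proposition}\label{prop:straight}
At most one tableau is constructed from $\emptyset<\nu$, and any such tableau has shape $\nu$.
\end{proposition}
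\begin{proof}
Let $T$ have an admissible labelling by $\nu$, and put $\ell=\ell(\nu)$. Call $x+j-1$ the \emph{index} of $x_j$; this is its column in $\nu$. By \eqref{A1} we have $L(x_j)\ge R_x$, so every unprimed entry is frozen.

By \eqref{A1} and \eqref{A2}, if a label is on a primed entry, then so are all labels weakly southeast of it in $\nu$. The entry $1_\ell$ is unprimed, so all entries of index at most $\ell$ are frozen. For $x\le\ell$, there are $\ell+1-x$ of them with value $x$. Hence frozen entries fill the first $\ell$ columns of $T$.

We claim that there are no other frozen entries. Otherwise, let $x$ be the first row with a frozen entry beyond column $\ell$. Then $x\ge2$, as there are only $\ell$ entries of value $1$. Also $x\le\ell+1$, as the diagonal entry of row $x-1$ is frozen. So the box $(x,\ell+1)$ holds a frozen entry. The entry above it is not frozen, so it is a letter $x'$, say with label $x_i$. Row $x$ has at least $\ell+2-x$ frozen entries, so $i\ge\ell+3-x$ by Lemma~\ref{lem:equal}. Then $(x-1)_i$ has index greater than $\ell$. By the minimality of $x$ it is not frozen, so it is primed. By \eqref{A1} it lies in the first $\ell$ columns, which is impossible.

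So the entries of index greater than $\ell$ are primed and lie beyond column $\ell$. By \eqref{A1}, an entry of index $c>\ell$ lies in a column $\ge c$. We show by induction on $c>\ell$ that column $c$ of $T$ consists of the entries of index $c$. Let $z$ be the lowest box in column $c$ of $\nu$. It has the strictly smallest value among all labels of index at least $c$. By induction, these labels fill the columns of $T$ from column $c$ on, so $z$ is in box $(1,c)$. By \eqref{A2}, all entries of index $c$ lie in columns $\le c$, and hence in column $c$. Entries of greater index lie further right.

We have determined every column of $T$, and each is as long as the corresponding column of $\nu$.
\end{proof}

\subsection{Barely Yamanouchi words}
Remove the boxes of $\nu/\mu$ from $\nu$ one at a time, so that every intermediate shape is a strict partition, and write the letter $x$ when $x_j$ is removed. Let $W(\nu/\mu)$ be the set of words so obtained, and let $W(\nu)=W(\nu/\emptyset)$. The letter written is the size of the part being shortened. Since parts are distinct, the word determines the order of removal, and so $|W(\nu)|=g^\nu$. Iterating Proposition~\ref{prop:insert} gives the following.

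\begin{corollary}\label{cor:iterate}
If $T$ is constructed from $\kappa<\nu$ and $w\in W(\kappa/\mu)$, then $T\leftarrow w$ is constructed from $\mu<\nu$. In particular, $\Pmix(w)$ is constructed from $\mu<\nu$ for every $w\in W(\nu/\mu)$. \qed
\end{corollary}

By Corollary~\ref{cor:iterate} and Proposition~\ref{prop:straight}, exactly one tableau is constructed from $\emptyset<\nu$. We call it $\Yh_\nu$. It is the \newword{barely Yamanouchi tableau} of \cite{EP}, which is defined there by inserting the word of $W(\nu)$ that removes the rows from bottom to top.

\begin{corollary}\label{cor:class}
We have $\Pmix(w)=\Yh_\nu$ if and only if $w\in W(\nu)$.
\end{corollary}
\begin{proof}
All $g^\nu$ words of $W(\nu)$ insert to $\Yh_\nu$, which has shape $\nu$. By Theorem~\ref{thm:haiman}, there are no others.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{theorem}\label{thm:full}
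Let $U$ and $V$ be tableaux, with $V$ of shape $\mu$. Then $U\cdot V=\Yh_\nu$ if and only if $V=\Yh_\mu$ and $U$ is constructed from $\mu<\nu$. In that case, every word that inserts to $U$ lies in $W(\nu/\mu)$.
\end{theorem}
\begin{proof}
Write $U=\Pmix(u)$ and $V=\Pmix(v)$.

Suppose that $V=\Yh_\mu$ and $U$ is constructed from $\mu<\nu$. Then $v\in W(\mu)$ by Corollary~\ref{cor:class}. By Corollary~\ref{cor:iterate}, $U\cdot V=(U\leftarrow v)$ is constructed from $\emptyset<\nu$, so it equals $\Yh_\nu$.

Conversely, suppose that $U\cdot V=\Yh_\nu$. Then $uv\in W(\nu)$ by Corollary~\ref{cor:class}, so $u\in W(\nu/\kappa)$ and $v\in W(\kappa)$ for some strict partition $\kappa$. Hence $V=\Yh_\kappa$, and comparing shapes gives $\kappa=\mu$. By Corollary~\ref{cor:iterate}, $U$ is constructed from $\mu<\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y=\Yh_\nu$ in Theorem~\ref{thm:serrano}. By Theorem~\ref{thm:full}, the pairs counted are the pairs $(U,\Yh_\mu)$ with $U$ of shape $\lambda$ constructed from $\mu<\nu$.
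\end{proof}

\section{Some remarks on the definition}\label{sec:remarks}

In the printed definition, the unprimed and primed halves of a strip are skew shapes. In particular, the unprimed entries move weakly west as they descend, and the primed entries move weakly north as they advance east. Call a strip with these two properties \newword{monotone}. Forbidding only monotone extensions is not enough.

\begin{example}\label{ex:literal}
Let $\lambda=(4,3,2)$, $\mu=(2,1)$ and $\nu=(5,4,3)$, and consider
\[
T=\ytableaushort{{1_3}{2'_3}{3'_3}{3_1},\none{2_2}{3'_2}{4'_2},\none\none{4_1}{5'_1}}\;.
\]
Both halves of each $\gamma_j$ are skew shapes, and $T$ is constructible in the printed sense. An extension would contain the values $1,2,3,4$ or the values $2,3,4,5$. A monotone strip of consecutive values that starts at $1_3$ must continue with $2'_3$ and $3'_3$, and then stops. One that ends at $5'_1$ must continue backwards with $4_1$ and $3_1$, and then stops. So $T$ is constructed in the literal sense of \cite[\S1.1]{EP}.

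However, $b_{\lambda,\mu}^\nu=0$. Indeed, $\nu/\lambda$ is a column of three boxes. By the shifted Pieri rule \cite{HB}, $P_\nu$ has coefficient $1$ in both $P_\lambda P_{(1)}^3$ and $P_\lambda P_{(3)}$, while $P_{(2,1)}=P_{(1)}^3-P_{(3)}$.

Our definition rejects $T$, because $1_3,2'_3,3'_2,4'_2$ is an extension of $\gamma_3$. The test of \cite[Lemma~8.12]{EP} rejects it for the same reason.
\end{example}

On the other hand, requiring the strips $\gamma_j$ themselves to be monotone changes nothing.

\begin{proposition}\label{prop:monotone}
In a tableau constructed from $\mu<\nu$, every $\gamma_j$ is monotone, and the frozen entries of $\gamma_j$ lie in column $\ell(\nu)+1-j$.
\end{proposition}
\begin{proof}
A \emph{kink} is a triple of boxes $A,B,D$ holding letters $a,a^+,a^{++}$, where $A=(r,c)$, $D=(r+1,c+1)$, and $B$ follows $A$ in the line $\Lambda$ of the entry at $A$. We first show that constructed tableaux have no kinks. By Theorem~\ref{thm:full} and Corollary~\ref{cor:iterate}, it suffices to show that if $T$ and $T'=(T\leftarrow y)$ are constructed and $T'$ has a kink, then so does $T$.

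If $D$ is unchanged, then $T$ has the same kink, since the letter in a box never increases. Otherwise, by (I2), the entry of $D$ came from $B$ or a later box of $\Lambda$, and by (I1) it came from $B$. By Lemma~\ref{lem:bump}(2), the new entry of $B$ came from $A$. If $A$ is on the diagonal, then $T(A)=T(B)=a^{++}$. These entries move, so they are not frozen, contradicting Lemma~\ref{lem:equal}.

Hence $T(A)=a^+$, and the square containing $A,B,D$ has a fourth box $E$. It holds $a^+$ or $a^{++}$ in $T'$, so it is unchanged by (I1). Lemma~\ref{lem:equal} for $T$ excludes $a^+$. Lemma~\ref{lem:equal} for $T'$ then shows that $E$ and $D$ hold frozen entries. So in $T$ the boxes $(r,c-1),A,E$ hold $r,(r+1)',r+1$, which is a kink.

Now let $T$ be constructed, and suppose that an entry $a^{++}$ lies strictly south and strictly east of an entry $a$ at $(r,c)$. In any tableau $T(r+1,c+1)\ge T(r,c)^{++}$, so here equality holds. As there is no kink, $a$ is repeated in its line. So $a$ is frozen, and then so is $a^{++}$. Thus $\gamma_j$ can fail to be monotone only at a step between two frozen entries.

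The entry above a frozen entry is frozen, as otherwise there is a kink. So all frozen entries lie in the first $d$ columns, where $d=\ell(\nu)-\ell(\mu)$ is the number of entries of value $1$. As in the proof of Proposition~\ref{prop:straight}, the entries $x_j$ with $j>\ell(\mu)$ and $x+j-1\le\ell(\nu)$ are frozen. There are $d+1-x$ of them with value $x$, so they fill these $d$ columns. The second condition of Definition~\ref{def:constructible} then puts $x_j$ in column $\ell(\nu)+1-j$.
\end{proof}

In particular, subscripts cannot decrease at a frozen step of a monotone strip. The last paragraph of the proof of Proposition~\ref{prop:local} therefore also excludes all monotone extensions. So once the strips of \cite{EP} are allowed to have gaps, as they do in the examples there, our constructed tableaux are exactly the tableaux that are constructed in the printed sense and also pass the test of \cite[Lemma~8.12]{EP}. Example~\ref{ex:literal} shows that this last requirement cannot be dropped.

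\begin{thebibliography}{GLP20}

\bibitem[Cho13]{Cho}
S.~Cho, \emph{A new Littlewood--Richardson rule for Schur $P$-functions}, Trans. Amer. Math. Soc. \textbf{365} (2013), 939--972.

\bibitem[CK18]{CK}
S.-I.~Choi and J.-H.~Kwon, \emph{Crystals and Schur $P$-positive expansions}, Electron. J. Combin. \textbf{25} (2018), Paper No.~3.7.

\bibitem[EP25]{EP}
S.~Estupi\~n\'an-Salamanca and O.~Pechenik, \emph{Constructed tableaux and a new shifted Littlewood--Richardson rule}, preprint (2025), arXiv:2503.14609.

\bibitem[FG98]{FG}
S.~Fomin and C.~Greene, \emph{Noncommutative Schur functions and their applications}, Discrete Math. \textbf{193} (1998), 179--200.

\bibitem[GLP20]{GLP}
M.~Gillespie, J.~Levinson, and K.~Purbhoo, \emph{A crystal-like structure on shifted tableaux}, Algebr. Comb. \textbf{3} (2020), 693--725.

\bibitem[Hai89]{Hai}
M.~D.~Haiman, \emph{On mixed insertion, symmetry, and shifted Young tableaux}, J. Combin. Theory Ser. A \textbf{50} (1989), 196--225.

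\bibitem[HB86]{HB}
H.~Hiller and B.~Boe, \emph{Pieri formula for $\mathrm{SO}_{2n+1}/\mathrm{U}_n$ and $\mathrm{Sp}_n/\mathrm{U}_n$}, Adv. Math. \textbf{62} (1986), 49--67.

\bibitem[HPS17]{HPS}
G.~Hawkes, K.~Paramonov, and A.~Schilling, \emph{Crystal analysis of type $C$ Stanley symmetric functions}, Electron. J. Combin. \textbf{24} (2017), no.~3; arXiv:1704.00889.

\bibitem[LS81]{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Le mono\"{\i}de plaxique}, Quad. ``Ricerca Sci.'', vol.~109, CNR, Rome, 1981, pp.~129--156.

\bibitem[Pra91]{Pra}
P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$- and $Q$-polynomials}, Lecture Notes in Math., vol.~1478, Springer, 1991, pp.~130--191.

\bibitem[RW84]{RW}
J.~B.~Remmel and R.~Whitney, \emph{Multiplying Schur functions}, J. Algorithms \textbf{5} (1984), 471--487.

\bibitem[Ser10a]{Ser}
L.~Serrano, \emph{The shifted plactic monoid}, Math. Z. \textbf{266} (2010), 363--392. Statement numbers refer to arXiv:0811.2057.

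\bibitem[Ser10b]{SerT}
L.~Serrano, \emph{Noncommutative Schur $P$-functions and the shifted plactic monoid}, Ph.D. thesis, University of Michigan, 2010.

\bibitem[Shi99]{Shi}
M.~Shimozono, \emph{Multiplying Schur $Q$-functions}, J. Combin. Theory Ser. A \textbf{87} (1999), 198--232.

\bibitem[Ste89]{Ste}
J.~R.~Stembridge, \emph{Shifted tableaux and the projective representations of symmetric groups}, Adv. Math. \textbf{74} (1989), 87--134.

\bibitem[Zel81]{Zel}
A.~V.~Zelevinsky, \emph{A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence}, J. Algebra \textbf{69} (1981), 82--94.

\end{thebibliography}
\end{document}
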